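\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\Hur{\mathcal H}\def\Hhat{\widehat{\mathcal H}}\def\Hbar{\overline{\mathcal H}}
\def\ind{\operatorname{ind}}

\title{Heegaard Floer symplectic cohomology via finite covers of Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that the Heegaard Floer symplectic cohomology of Krutowski and Yuan is well defined and is an invariant of the Liouville domain, in both its partially symmetrized and its unsymmetrized version. We replace the Hurwitz space by an explicit finite cover, which has a smooth compactification and over which every neck carries asymptotic markers. Single-valued perturbations then suffice. No branched manifolds, Kuranishi structures or direct limits are needed.
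\end{abstract}
\maketitle

\section{Introduction}

Symplectic cohomology is built from the periodic orbits of one particle in the completion $\hat M$ of a Liouville domain $M^{2n}$. Krutowski and Yuan \cite{KY} introduced a version for $\kappa$ identical particles, the closed-string counterpart of the theory of Colin, Honda and Tian \cite{CHT}. Its differential counts maps to $\hat M$ from $\kappa$-sheeted covers of the cylinder, and a cover with $b$ branch points has weight $\hbar^b$. A related theory for closed global quotient orbifolds was constructed by Mak, Seyfaddini and Smith \cite{MSS} using global Kuranishi charts.

We give a new proof of the main foundational theorem of \cite{KY}.

\begin{theorem}[{\cite[Theorem 1.1]{KY}}]\label{thm-main}
Let $M$ be a Liouville domain with $2c_1(M)=0$, and let $\kappa\ge1$. The graded $\Q[\hbar]$-modules $SH^*_{\kappa,\mathrm{psym}}(M)$ and $SH^*_{\kappa,\mathrm{unsym}}(M)$ are well defined. Up to isomorphism they are independent of the Hamiltonians, almost complex structures and Floer data, and they are invariant under Liouville isomorphisms.
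\end{theorem}

There are two obstacles. When a cover breaks into two levels, the neck has no preferred asymptotic markers. When branch points collide, ghost components appear, and these may have automorphisms. In \cite{KY} the first is met by an inductively constructed weighted branched groupoid, and the second by Kuranishi replacements. Invariance is then obtained by comparison with a direct limit over linear Hamiltonians.

We remove both obstacles by passing to one finite cover. We adjoin roots of the differences of the branch points, which resolves the collisions. We also adjoin \emph{rules}, which choose the markers on every neck in an associative way. What remains is ordinary Floer theory over a manifold with corners, and we divide each count by the degree of the cover. One a priori estimate provides continuation maps between any two choices, and these need only be inverted modulo $\hbar$.

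Perturbing over a finite cover of the space of domains is the method of Ruan and Tian \cite{RT}, and the roots form a Kummer cover as in \cite{Hi}. We have not seen the rules used before. The a priori estimate combines the action estimate and the slow homotopies of Abbondandolo and Schwarz \cite{AS} with a monotonicity argument in the spirit of Groman \cite{Gr}.

We should say exactly what is proved. For $n\ge3$, the Kuranishi replacements in \cite{KY} are specified by a list of properties and are not constructed. The perturbed moduli spaces below serve as these replacements, and we prove independence among all perturbations of this kind. We make no comparison with other virtual techniques. For $n\le2$, \cite{KY} counts curves without perturbing the ghosts, and we prove the theorem for that count as well. Remark~\ref{rmk-compare} compares the remaining conventions. The Viterbo isomorphism \cite[Theorem 1.2]{KY} is a separate result, which we do not reprove. No statement proved in \cite{KY} is used.

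\smallskip
\noindent{\bf Structure of the paper.} Section 2 constructs the complex, treating both versions at once. Section 3 proves invariance and then treats the unperturbed count for $n\le2$.

\section{The Floer complex}

\subsection{The Liouville manifold}
Let $\omega=d\lambda$, let $Y$ be the Liouville field, and set $\iota_{X_H}\omega=-dH$. Gradings refer to a fixed trivialization of the square of the canonical bundle.

A \emph{radial function} is a proper smooth function $r\colon\hat M\to[1,\infty)$ with $dr(Y)=r$ outside a compact set. There we put
\[
\partial_r=Y/r,\qquad R=X_r,\qquad \alpha=\lambda/r,\qquad \xi=\ker dr\cap\ker\lambda .
\]
Fix a compatible $J_r$ which, outside a compact set, sends $\partial_r$ to $R$ and restricts to a $Y$-invariant complex structure on $\xi$. Norms refer to $g_r=\omega(\cdot,J_r\cdot)$, which equals $dr^2+\alpha^2+rg_\xi$ at infinity. This metric has the following property.
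\begin{enumerate}
\item[(G)] Every point is the center of a chart of fixed size in which $g_r$ is uniformly equivalent to the Euclidean metric.
\end{enumerate}
Indeed, at level $r_0$ take Darboux coordinates for $\alpha$ and multiply those along $\xi$ by $\sqrt{r_0}$.

\begin{definition}
A function $F$ and an almost complex structure $J$ on $\hat M$ form an \emph{$r$-admissible pair} if, for some constant $C$,
\begin{enumerate}
\item[(A1)] $|F|+|\lambda(X_F)|\le C$ and $|dF|\le Cr$;
\item[(A2)] $|J|\le C$ and $\omega(v,Jv)\ge|v|^2/C$ for all $v$, while $J\partial_r=R$ and $J\xi=\xi$ where $r\ge C$.
\end{enumerate}
The associated Hamiltonian is $H=r^2/2+F$. In families, $C$ is to be uniform.
\end{definition}

Admissible pairs form a convex set if we represent $J$ by its Cayley transform $W=(J+J_r)^{-1}(J-J_r)$; see \cite{Au}. Indeed, (A2) says that $W$ is $J_r$-antilinear, that $\sup|W|<1$, and that $W\partial_r=0$ and $W\xi\subset\xi$ at infinity.

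\subsection{Tuples of Hamiltonian orbits}
We fix finitely many $\kappa$-sheeted coverings $E_a\to S^1=\R/\Z$, indexed by \emph{types} $a$.
\begin{itemize}
\item In the partially symmetrized version, $a$ is a partition $(\mu_1,\dots,\mu_l)$ of $\kappa$, and $E_a=\bigsqcup_i\R/\mu_i\Z$.
\item In the unsymmetrized version, $a\in\mathfrak S_\kappa$, and $E_a$ is the mapping torus of $a$.
\end{itemize}
A \emph{marking} of a $\kappa$-sheeted covering of $S^1$ is a type $a$ together with an isomorphism onto $E_a$. This is the same as a choice of ordered asymptotic markers. Let $N_a$ be the number of markings of $E_a$. It is the number called $N_\mu$ in \cite{KY} in the first version, and $\kappa!$ in the second. From now on the two versions are treated together.

An \emph{end datum} is a family of admissible pairs parametrized by $\bigsqcup_aE_a$. We require that all Hamiltonian orbits $x\colon E_a\to\hat M$ be nondegenerate, and that the Floer cylinders over each circle of $E_a$ be regular. This holds for generic $F$ \cite{FHS}.

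An orbit $x$ is a tuple of loops $x_i$. It has orientation line $o_x=\bigotimes_i o_{x_i}$ and degree $|x|=\kappa n-\sum_iCZ(x_i)$. Put
\[
V^i=\bigoplus_{|x|=i}o_x\otimes\Q,\qquad
SC^m_\kappa=\prod_{j\ge0}V^{m+(n-2)j}\,\hbar^j,\qquad |\hbar|=2-n.
\]
Let $d_0$ be the ordinary Floer differential on $V$, which counts maps from $\R\times E_a$.

\subsection{Hurwitz type spaces}
Let $Z=\R_s\times S^1_t$, with holomorphic coordinate $w=e^{2\pi(s+it)}$. We call $s$ the \emph{height}. Let $q=(q_1,\dots,q_b)$ be distinct points of $Z$, and write $w_i=w(q_i)$. For $U\subset[b]=\{1,\dots,b\}$, write $q_U=(q_i)_{i\in U}$.

Let $T^a(q)$ be the finite set of isomorphism classes of $\kappa$-sheeted covers $\pi\colon S\to Z$, possibly disconnected, which are simply branched exactly at $q$ and have a marking of type $a$ at $+\infty$. The marking rules out automorphisms, and $\chi(S)=-b$. Put $K=\kappa!$.

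\begin{definition}\label{def-decoration}
A \emph{decoration} of $q$ of type $a$ consists of
\begin{enumerate}
\item for each $i<j$, a root $\zeta_{ij}$ with $\zeta_{ij}^K=w_i-w_j$;
\item for each nonempty $U\subset[b]$, a \emph{rule} $\rho_U$, that is, a function assigning to each cover in $T^a(q_U)$ a marking of its end at $-\infty$.
\end{enumerate}
The space $\Hur^a_b$ consists of a configuration $q$, a decoration of $q$, and a cover in $T^a(q)$.
\end{definition}

This is a finite covering space of the configuration space. The number $D^a_b$ of decorations does not depend on $q$, and we set $D^a_0=1$. The rule $\rho_{[b]}$ marks the negative end of the cover. Let $\Hur_b^{a,a'}$ be the union of the components on which this marking has type $a'$.

We first allow branch points to collide. Let $Z[b]\to Z^b$ be the Fulton--MacPherson space \cite{FM}. It is a complex manifold, proper over $Z^b$, in which colliding points move onto stable trees of spheres attached to $Z$.

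\begin{lemma}\label{lemma-smooth}
The space $\Hur^a_b$ is the complement of a normal crossing divisor in a complex manifold $\Hhat^a_b$ which is finite over $Z[b]$. The covers extend to a holomorphic family of nodal curves over $\Hhat^a_b$, namely admissible covers in the sense of \cite{HM}.
\end{lemma}

\begin{proof}
Fix a point of $Z[b]$, and label each node of the corresponding curve by the set $I\subset[b]$ of points lying beyond it. There are local coordinates on $Z[b]$, including one coordinate $t_I$ for each node, in which the node is smoothed as $xy=t_I$ and
\[
w_i-w_j=(\text{unit})\cdot\prod_{I\ni i,j}t_I .
\]
By stability, each $I$ is the smallest label containing some pair $i,j$. So a loop which winds $n_I$ times around $t_I=0$ fixes all the $\zeta_{ij}$ if and only if $K$ divides every $n_I$. Thus, locally, each component of the space of roots is obtained by setting $t_I=\tau_I^K$.

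A loop around $\tau_I=0$ acts on $Z$ by the $K$-th power of a Dehn twist in the annulus $xy=t_I$. In any $\kappa$-sheeted cover, each component over this annulus has a degree $e$ dividing $K$. Hence this power lifts to a diffeomorphism supported over the annulus. The loop therefore fixes every cover in every $T^a(q_U)$, together with every marking of its negative end. So it fixes all the rules. It follows that $\Hur^a_b$ is locally a disjoint union of $\tau$-polydiscs with the hyperplanes $\tau_I=0$ removed. We fill these in.

For the same reason, the part of $S$ outside the annuli has no monodromy, and so extends over the polydisc. We fill in each annulus of degree $e$ by the family $x'y'=\tau_I^{K/e}$, mapped by $(x,y)=(x'^e,y'^e)$.
\end{proof}

For a nodal fiber $S$ we still write $\pi\colon S\to Z$. This map collapses the components lying over the spheres.

Next we allow covers to break. Let $[b]=U\sqcup L$ with both sets nonempty, and suppose that all points of $U$ are higher than all points of $L$. Cutting along a circle in the gap gives an upper cover $c_U\in T^a(q_U)$ and a lower cover $c_L$. We mark the neck by $\rho_U(c_U)$, of type $a''$ say, so that $c_L\in T^{a''}(q_L)$.

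Each piece keeps its own roots, and the upper piece keeps the rules $\rho_{U'}$ with $U'\subset U$. The lower piece receives the rules
\begin{equation}\label{eq-rule}
\rho'_{U'}(c)=\rho_{U\cup U'}(c_U\#c),\qquad \emptyset\ne U'\subset L,\quad c\in T^{a''}(q_{U'}),
\end{equation}
where $\#$ denotes gluing along the markings.

\begin{lemma}\label{lemma-cut}
Cutting is a holomorphic covering map from the part of $\Hhat^a_b$ where $U$ lies above $L$ onto the part of
\[
\bigsqcup_{a''}\Hhat^{a,a''}_{|U|}\times\Hhat^{a''}_{|L|}
\]
where the first factor lies above the second. Its degree is $D^a_b/(D^a_{|U|}D^{a''}_{|L|})$. It preserves the markings at $\pm\infty$, and cuts at different gaps commute.
\end{lemma}

\begin{proof}
The two pieces determine the cover $c_U\#c_L$. A decoration is a list of independent choices, namely the roots and the values of the rules. The decorations of the two pieces prescribe some entries of this list. No entry is prescribed twice, because $U\cup U'\not\subset U$ and $c\mapsto c_U\#c$ is injective. Counting the remaining choices gives the degree.

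In this region $Z[b]$ is an open subset of $Z[|U|]\times Z[|L|]$, and cutting is the identity in the charts of Lemma~\ref{lemma-smooth}. So it is still a covering along the divisor.

Formula \eqref{eq-rule} with $U'=L$ shows that the marking at $-\infty$ is preserved. Finally, cut into three levels $U_1,U_2,U_3$, listed from the top. In either order of cutting, the middle level receives the rules $\rho_{U_1\cup U'}(c_1\#c)$, and the bottom level receives the rules $\rho_{U_1\cup U_2\cup U'}(c_1\#c_2\#c)$.
\end{proof}

For $b\ge1$, divide $\bigsqcup_a\Hhat^a_b$ by vertical translation and allow the gaps between heights to become infinite, with gluing parameters $e^{-\mathrm{gap}}$. By Lemma~\ref{lemma-cut} the result is a compact manifold with corners $\Hbar_b$ of dimension $2b-1$. It has a face for each proper nonempty subset $U$, and this face covers the corresponding components of $\Hbar_{|U|}\times\Hbar_{|L|}$. The nodal curves form strata of codimension at least $2$.

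\subsection{Floer data}
Fix an end datum and one more admissible pair $(F^0,J^0)$. Away from the heights of the branch points, every point of $S$ lies on an end or a neck. All of these are marked, so the end datum is defined there.

\begin{definition}\label{def-data}
A \emph{Floer datum} assigns to each fiber $S$ over $\Hbar_b$ admissible pairs $(F_z,J_z)_{z\in S}$ and a $1$-form $\nu$ on $S$ with values in vector fields on $\hat M$. These are smooth in all variables and satisfy the following conditions.
\begin{enumerate}
\item[(FD1)] At heights more than some constant $\ell_b$ away from all branch points, $\nu=0$ and $(F,J)$ is the end datum.
\item[(FD2)] In a neighborhood of the nodes and ramification points of the family, $\nu=0$ and $(F,J)=(F^0,J^0)$.
\item[(FD3)] The form $\nu$ is uniformly bounded on $\hat M$, and $\int_S\sup_{\hat M}|\partial_sF|\,ds\,dt$ is uniformly bounded.
\end{enumerate}
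Floer data for all $b\geq1$ are \emph{consistent} if $\nu$ on each face, and $(F,J)$ near each face, are those obtained from the two pieces.
\end{definition}

\begin{lemma}\label{lemma-extend}
Consistent data for fewer than $b$ branch points extend to $\Hbar_b$.
\end{lemma}

\begin{proof}
The pairs glued from the pieces agree near the corners, because cuts commute. They therefore define $(F,J)$ near $\partial\Hbar_b$. There is also a family over all of $\Hbar_b$ satisfying (FD1)--(FD3): interpolate, by a function of the height, between $(F^0,J^0)$ near the heights of the branch points and the end datum elsewhere. Take a convex combination of the two families, using a cutoff on $\Hbar_b$.

For $\nu$, let $\chi_U$ be a smooth function of the heights which equals $1$ near the face $U$ and is supported in a small collar of it. Set
\[
\nu=\sum_{\mathcal U}(-1)^{|\mathcal U|+1}\Big(\prod_{U\in\mathcal U}\chi_U\Big)\nu_{\mathcal U}.
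\]
Here $\mathcal U$ runs over nonempty chains of faces, and $\nu_{\mathcal U}$ is glued from the pieces obtained by cutting at all gaps in $\mathcal U$. On the face $U$, the terms $\mathcal U\not\ni U$ and $\mathcal U\cup\{U\}$ cancel, leaving $\nu_{\{U\}}$.
\end{proof}

\subsection{Pseudo-holomorphic curves}
Let $x,x'$ be orbits of types $a,a'$. Define $\mathcal M_b(x,x')$ to be the space of pairs $(h,u)$, where $h\in\Hur^{a,a'}_b/\R$ and $u\colon S_h\to\hat M$ solves
\begin{equation}\label{eq-floer}
(du-X_H\otimes\pi^*dt-\nu)^{0,1}=0
\end{equation}
with limits $x$ at $+\infty$ and $x'$ at $-\infty$. Over the nodal strata we consider continuous maps which solve \eqref{eq-floer} on each component.

For a fixed domain the Fredholm index is $|x'|-|x|-nb$. The same holds for a nodal domain, since each node raises the Euler characteristic of the normalization by $2$ and imposes $2n$ conditions. Put
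\[
\ind=|x'|-|x|-(n-2)b .
\]
We call the data \emph{regular} if the solutions over every stratum of $\Hhat_b/\R$ are transversely cut out. In that case $\dim\mathcal M_b(x,x')=\ind-1$, and the solutions over a nodal stratum form a manifold of dimension at most $\ind-3$.

\begin{proposition}\label{prop-regular}
Regular consistent Floer data exist.
\end{proposition}

\begin{proof}
We use induction on $b$ and start from Lemma~\ref{lemma-extend}. Shrink the neighborhood in (FD2) so that every component of every fiber has points outside its closure. Consider perturbations of $\nu$ which have compact support away from this neighborhood and from $\partial\Hbar_b$, and which respect (FD1). Choose a countable dense set of them. Rapidly weighted sums of these form a Banach space of perturbations which preserve consistency.

Let $u$ be a solution over any stratum, and let $\eta$ annihilate the image of the universal linearized operator. Away from the nodes, $\eta$ solves the adjoint Cauchy--Riemann equation. On an open subset of each component the variation $\delta\nu(z,u(z))^{0,1}$ is arbitrary, even if $u$ is constant or multiply covered there. So $\eta$ vanishes on these open sets, and then everywhere by unique continuation. The Sard--Smale theorem now applies to the countably many strata and pairs $(x,x')$.
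\end{proof}

\subsection{Compactness}
With Section 3 in mind, we let the radial function depend on the height. A \emph{slow path} is a family
\[
r_s=(r^+)^{\beta(s)}(r^-)^{1-\beta(s)},\qquad \beta\colon\R\to[0,1],
\]
where $r^\pm$ are radial functions, $\beta'$ has compact support, and $\epsilon(s):=\sup_{\hat M}|\partial_s\log r_s|\le1/16$. The pairs at height $s$ are then required to be $r_s$-admissible. For the differential, $r_s=r$ is constant.

The metrics $g_s=g_{r_s}$ satisfy (G) uniformly. At infinity they are built from $Y$-invariant tensors and powers of $r_s$. Hence, for some integer $p\ge1$,
\begin{equation}\label{eq-metrics}
|\partial_sg_s|\le Cr_s^p\,g_s .
\end{equation}

\begin{lemma}\label{lemma-bound}
Fix $b\ge0$, the data, and the input $x$. All solutions of \eqref{eq-floer} on smooth domains, with any output, have image in one compact set and have uniformly bounded energy $\int_S|du-X_H\otimes\pi^*dt|^2$.
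\end{lemma}

\begin{proof}
Constants depend only on $b$, the data and $x$. We use $s,t$ as local coordinates on $S$ away from the ramification points. The symbol $\oint$ denotes integration in $t$ over $\pi^{-1}(\{s\}\times S^1)$.

\smallskip
\emph{Step 1: the energy.} Put
\[
v=\partial_tu-X_H,\qquad e(s)=\oint\omega(v,Jv),\qquad \mathcal A(s)=\oint\big(\lambda(\partial_tu)-H\big).
\]
By Stokes' theorem, $\mathcal A$ is absolutely continuous, including at the heights of the branch points. The equation gives $\partial_su=-Jv+O(|\nu|)$, and so
\[
\mathcal A'=\oint\big(\omega(\partial_su,v)-\partial_sH\big)\ \ge\ \tfrac12e-\epsilon\oint r_s^2-\mu,
\qquad \mu=C\oint\big(|\nu|^2+|\partial_sF|\big).
\]
We have $\int\mu\,ds\le C$, by (FD3) and the conformal invariance of $\int_S|\nu|^2$.

Outside a compact set, (A2) gives $|\lambda(v)|\le r_s\,\omega(v,Jv)^{1/2}\le r_s^2/4+\omega(v,Jv)$. By (A1), $\lambda(X_H)-H=r_s^2/2+O(1)$. Hence, with $\mathcal B=\mathcal A+C$ for a suitable constant,
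\begin{equation}\label{eq-coercive}
\oint r_s^2\le4(\mathcal B+e).
\end{equation}
Since $\epsilon\le1/16$, we obtain $\mathcal B'\ge e/4-4\epsilon\mathcal B-\mu$. Multiply by the bounded factor $\exp(4\int_{-\infty}^s\epsilon)$ and integrate down from $+\infty$. This gives $\mathcal B\le C$ everywhere. Applying \eqref{eq-coercive} to the output orbit shows $\mathcal B(-\infty)\ge0$, so the same integration gives $\int e\,ds\le C$.

Thus the energy is bounded. By \eqref{eq-coercive}, so is the $L^2$-norm of $r_s(u)$ over any band of height one.

\smallskip
\emph{Step 2: a small circle.} Let $\varphi=\log r_s(u)$, and define a function on $Z$ by $f(y)=\max_{\pi(z)=y}\varphi(z)$. By (A1),
\[
|d\varphi|\le C\big(|du-X_H\otimes\pi^*dt|+1\big).
\]
So by Step 1, $f$ has bounded $W^{1,2}$-norm on every disc of radius $1/4$.

Let $m=\sup_Sr_s(u)$, which we may assume is large. Choose a point $z_0$ where $r_s(u)\ge m/2$, and put $(s_0,t_0)=\pi(z_0)$. Let $\bar f(\delta)$ and $\operatorname{osc}(\delta)$ be the mean and the oscillation of $f$ on the circle of radius $\delta\le 1/8$ about $\pi(z_0)$. The Cauchy--Schwarz inequality, along rays and along circles, gives
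\[
\bar f(\delta)\le C\sqrt{\log(1/\delta)},\qquad \int_0^{1/8}\operatorname{osc}(\delta)^2\,\frac{d\delta}{\delta}\le C .
\]
Hence there is a radius $\delta\in[m^{-p}/2,m^{-p}]$ whose circle avoids the branch points and on which
\begin{equation}\label{eq-circle}
f\le C\sqrt{\log m}.
\end{equation}

\smallskip
\emph{Step 3: inside the circle.} Let $\Sigma$ be the component containing $z_0$ of the preimage of this closed disc. On $\Sigma$ we have $|X_H|\le Cm\le C/\delta$. By \eqref{eq-metrics}, we may measure all norms along $u|_\Sigma$ with the single metric $g_{s_0}$.

Let $\iota\colon S\to(\mathbb P^1)^{b(b-1)}$ have components $(w\circ\pi-w_i)/(w_j-w_i)$, for $i\neq j$. On each sphere of a nodal limit of the base, one of the functions $(w-w_i)/(w_j-w_i)$ restricts to a coordinate. By (FD1), (FD2) and compactness of the parameter space, it follows that $|\nu|\le C(|d\pi|+|d\iota|)$. In a flat coordinate centered at $\pi(z_0)$, consider
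\[
\Phi=(\pi/\delta,\iota,u)\colon\Sigma\to\C\times(\mathbb P^1)^{b(b-1)}\times\hat M,
\qquad\Omega=\Lambda(\omega_\C+\omega_{FS})+\omega .
\]
Equation \eqref{eq-floer} gives $|\bar\partial_Ju|\le C(|d\pi|/\delta+|d\iota|)$. So for a large constant $\Lambda$ we have the pointwise inequality of densities
\begin{equation}\label{eq-tame}
|d\Phi|^2\le C\,\Phi^*\Omega .
\end{equation}
Moreover $\int_\Sigma\Phi^*\Omega\le C$. For the first two factors this holds because the degrees are at most $\kappa$. For the third it follows from Step 1 and $|X_H|\le C/\delta$.

We now run the usual monotonicity argument \cite{Sik}. Take a ball of small fixed radius $\eta_0$, centered on $\Phi(\Sigma)$ and disjoint from $\Phi(\partial\Sigma)$. For $\eta\le\eta_0$, let $\sigma(\eta)>0$ be the integral of $\Phi^*\Omega$ over the preimage of the concentric ball of radius $\eta$. Let $l(\eta)$ be the length of the image of the boundary of this preimage. Coning off the boundary loops in a chart from (G) gives $\sigma\le Cl^2$. The coarea formula and \eqref{eq-tame} give $l\le C\sigma'$. Hence $\sigma(\eta_0)\ge\eta_0^2/C$.

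There is therefore a bound on the number of disjoint balls of this kind. Since $\Sigma$ is connected, $\Phi(z_0)$ lies within a bounded distance of $\Phi(\partial\Sigma)$. The function $\log r_{s_0}$ is Lipschitz for $g_{s_0}$, so \eqref{eq-circle} gives
\[
\log m\le C+C\sqrt{\log m}.
\]
This bounds $m$.
\end{proof}

\begin{proposition}\label{prop-compact}
Fix regular consistent data, $x$ and $b$. Then $\mathcal M_b(x,x')$ is empty for all but finitely many $x'$. It is finite if $\ind=1$.

If $\ind=2$, it is the interior of a compact $1$-manifold whose boundary consists of two-level solutions with rigid levels. A given pair of rigid solutions in $\mathcal M_{b_1}(x,x'')\times\mathcal M_{b_2}(x'',x')$, with $b_1+b_2=b$ and $x''$ of type $a''$, occurs in the boundary exactly
\begin{equation}\label{eq-mult}
\binom b{b_1}\frac{D^a_b}{D^a_{b_1}D^{a''}_{b_2}}
\end{equation}
times. Here $\mathcal M_0$ denotes Floer trajectories on $\R\times E_a$ modulo translation.
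\end{proposition}

\begin{proof}
A compact set contains only finitely many orbits, so the first claim follows from Lemma~\ref{lemma-bound}.

Given a sequence of solutions, we may assume that the domains converge in $\Hbar_b$. Lemma~\ref{lemma-bound} lets us apply Gromov--Floer compactness \cite{RT,Sa}. By (FD2), near a node the map $(\pi,u)$ is pseudoholomorphic in $Z\times\hat M$ for a fixed almost complex structure. Since $\omega$ is exact, no spheres bubble off, either there or elsewhere. The limit is therefore a chain of solutions on possibly nodal fibers and of nonconstant Floer trajectories.

The index is additive over the levels. By regularity, every level has $\ind\ge1$, and a nodal level has $\ind\ge3$. So when $\ind\le2$ there are no nodes and there are at most $\ind$ levels.

By Floer's gluing theorem \cite{Sa}, in its version for families of domains \cite[Section 9]{Se}, each regular two-level solution is the limit of exactly one end. If $b_1,b_2>0$, there are $\binom b{b_1}$ faces with $|U|=b_1$, and Lemma~\ref{lemma-cut} gives the number of points of each face lying over the given pair. If $b_1$ or $b_2$ is zero, the pair occurs once, and \eqref{eq-mult} equals $1$.
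\end{proof}

\subsection{The differential}
For the linearized operator $D_u$ there is a canonical isomorphism $|\det D_u|\otimes o_x\cong o_{x'}$, compatible with gluing \cite[Appendix C]{Ab}. The parameter spaces $\Hhat_b$ are complex and the cutting maps are holomorphic. So, before we divide by translation, our moduli spaces are coherently oriented relative to their limits exactly as spaces of parametrized Floer cylinders are.

The direction of translation turns each rigid solution $u$ into an isomorphism $\partial_u\colon o_x\to o_{x'}$. As for cylinders, the maps $\partial_{u_2}\partial_{u_1}$ sum to zero over the boundary of a one-dimensional moduli space.

For $x$ of type $a$, define
\begin{equation}\label{eq-diff}
d_b|_{o_x}=\frac1{b!\,D^a_b}\sum_{x':\,\ind=1}\ \sum_{u\in\mathcal M_b(x,x')}\partial_u,
\qquad d=\sum_{b\ge0}\hbar^bd_b ,
\end{equation}
and extend $\hbar$-linearly.

\begin{theorem}\label{thm-d2}
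The map $d$ is well defined, has degree $1$, and satisfies $d^2=0$.
\end{theorem}

\begin{proof}
Each $d_b$ is a finite sum by Proposition~\ref{prop-compact}, and has degree $1+(n-2)b$. So $d$ is defined on $SC^*_\kappa$ and has degree $1$.

Count the boundary points of the one-dimensional spaces $\mathcal M_b(x,x')$ with signs, and divide by $b!\,D^a_b$. By \eqref{eq-mult}, each pair of rigid solutions then has weight $1/(b_1!\,D^a_{b_1}\cdot b_2!\,D^{a''}_{b_2})$. Hence $\sum_{b_1+b_2=b}d_{b_2}d_{b_1}=0$.
\end{proof}

We write $SH^*_\kappa(M)$ for the cohomology of $d$.

\begin{remark}\label{rmk-compare}
We compare our conventions with those of \cite{KY}.
\begin{enumerate}
\item Data on the branched Hurwitz space of \cite{KY} pull back to $\Hbar_b$, because our neck markings select a branch. Exactly a fraction $1/N_{a'}$ of the decorations give a cover any prescribed output marking of type $a'$, and the same holds at each neck. So \eqref{eq-diff} reproduces the weights $1/N_\mu$ and $1/\kappa!$ used there.
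\item The branch points are ordered, and the factor $1/b!$ is needed to cancel the binomial coefficient in \eqref{eq-mult}. It is missing from the printed Floer differential in \cite{KY}, although it appears in the Morse differential there.
\item The bounds on $F$ and $\lambda(X_F)$ are those of \cite{KY}. Our other bounds make explicit the uniformity at infinity, which is not specified there.
\item In \cite{KY} the Hamiltonian is also asked to vanish near the ramification points. A quadratic Hamiltonian cannot do so at infinity, and there is no need for it, since $\pi^*dt$ is smooth. On a compact part of $\hat M$ it can be arranged by the choice of $F^0$.
\end{enumerate}
\end{remark}

\section{Invariance}

\subsection{Continuation maps}
\begin{theorem}\label{thm-inv}
Any two choices of radial function, end datum and regular consistent Floer data give quasi-isomorphic complexes over $\Q[\hbar]$.
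\end{theorem}

\begin{proof}
Label the two choices by $\pm$. The function $\log(r^+/r^-)$ is bounded, because it is $Y$-invariant at infinity. So there is a slow path equal to $r^\pm$ near $\pm\infty$. Choose $T$ and a path of $r_s$-admissible pairs $(F^0_s,J^0_s)$ so that, for $\pm s\ge T$, both paths agree with the choice $\pm$. Such pairs exist by convexity, using $(0,J_{r_s})$ where $r_s$ varies.

We repeat Section 2 over $\Hhat_b$ for $b\ge0$, without dividing by translation. The interval $[-T,T]$ is treated as an additional set of branch heights. In (FD1) we use the $+$ end datum above this interval and the $-$ end datum below it. In (FD2) we use $(F^0_s,J^0_s)$. The faces arise when a nonempty set of branch points moves to $+\infty$ or to $-\infty$, and the piece which moves away carries the $+$ or the $-$ Floer datum, respectively.

Lemma~\ref{lemma-extend} and Proposition~\ref{prop-regular} hold with the same proofs, and Lemma~\ref{lemma-bound} was proved in this generality. The moduli spaces now have dimension $\ind$, and the nodal strata have dimension at most $\ind-2$. So the proof of Proposition~\ref{prop-compact} applies when $\ind\le1$, with the same multiplicities \eqref{eq-mult}. Let $\mathfrak c_b$ count the solutions with $\ind=0$, with weight $1/(b!\,D^a_b)$. As in Theorem~\ref{thm-d2}, the map $\mathfrak c=\sum_b\hbar^b\mathfrak c_b$ has degree $0$ and satisfies $d^-\mathfrak c=\mathfrak c\,d^+$.

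The constant term $\mathfrak c_0$ is an ordinary Floer continuation map, and the reversed path gives one in the other direction. The concatenation of the two paths, in either order, can be shrunk to a constant path through slow paths, by scaling $\beta$ toward its limiting value. The bounds in Lemma~\ref{lemma-bound} are uniform along this homotopy, and also while the concatenation is stretched, since $\int\epsilon$ and $\int\mu$ stay bounded. Floer's usual argument \cite{Sa} therefore shows that the two maps are homotopy inverse.

We finish with the standard $\hbar$-adic argument, which \cite[Section 4]{KY} applies to a different map. The cone of $\mathfrak c$ consists of power series with coefficients in the acyclic cone of $\mathfrak c_0$. The lowest coefficient of a cocycle is closed, hence exact, so subtracting a coboundary raises the order in $\hbar$. The successive primitives have increasing order, and their sum is a primitive of the original cocycle. Thus $\mathfrak c$ is a quasi-isomorphism.
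\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The groups are defined by Proposition~\ref{prop-regular} and Theorem~\ref{thm-d2}. They are independent of choices by Theorem~\ref{thm-inv}.

Let $\phi\colon\hat M\to\hat M'$ be a Liouville isomorphism, so that $\phi^*\lambda'-\lambda$ is the differential of a compactly supported function. We use $\phi$ to match the trivializations which define the gradings. The pullback of a radial function is radial, and the pullbacks of admissible pairs are admissible. So the complex of $M'$ is one of the complexes of $M$, and Theorem~\ref{thm-inv} applies.
\end{proof}

\subsection{Unperturbed ghosts in low dimensions}
For $n\le2$, the count in \cite{KY} leaves the ghosts unperturbed. Call a Floer datum or continuation datum \emph{bare} if it satisfies two further conditions.
\begin{enumerate}
\item[(B1)] Condition (FD2) holds on the whole preimage of the discs of some small radius $\varepsilon_b$ about the branch points in $Z$.
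\item[(B2)] Outside these discs, where nearby covers are canonically identified, the datum depends locally on $h\in\Hhat_b$ only through $q\in Z^b$.
\end{enumerate}
The second condition says that the equation does not see the moduli of the ghosts. The index count for $n\le2$ in \cite{KY} presupposes this.

\begin{proposition}
If $n\le2$, Theorem~\ref{thm-main} also holds for the complexes defined by generic bare data.
\end{proposition}

\begin{proof}
The construction in Lemma~\ref{lemma-extend} preserves bareness if all cutoffs depend only on heights. The proof of Proposition~\ref{prop-regular} still gives regularity over smooth domains. Regularity over the nodal strata was used only to show that a nodal level of a limit has $\ind\ge3$, or $\ind\ge2$ for a continuation level. We prove the first bound directly. For the second, add one to each dimension below.

Call a connected component of the locus collapsed by $\pi$ a \emph{ghost}. By (B1) and exactness, a solution is constant on each ghost. Delete the ghosts, but keep the matching conditions that they impose. Suppose that $b-k$ distinct points remain in $Z$, where $k\ge1$, and that the ghosts have total arithmetic genus $g$. The configuration has lost $2k$ parameters, and the Fredholm index has risen by $2ng$. By (B2), the remaining solutions lie in countably many spaces of expected dimension
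\begin{equation}\label{eq-reduced}
\ind-1-2k+2ng .
\end{equation}
Bare perturbations are arbitrary on an open subset of each remaining component. So the proof of Proposition~\ref{prop-regular} makes these spaces regular. Applied to sections vanishing to first order at a ramification point $z$, it also makes $du(z)=0$ a transverse condition of codimension $2n$.

Consider a ghost of genus $g_1$, attached at $j$ points, which has degree $e\ge2$ over its tree of spheres. By Riemann--Hurwitz it contains $2g_1+e+j-2\ge2g_1+1$ of the $b$ ramification points. Ghosts of degree one contain none. Summing over the collisions gives $k\ge2g$. Equality requires that each collision carry only one ghost of degree at least two, with $(e,j)=(2,1)$ and $g_1>0$.

It follows that \eqref{eq-reduced} is at most $\ind-3$, unless $n=2$ and $k=2g$. In that case we claim that $du(z)=0$ at the point $z$ where such a ghost is attached. This lowers the dimension to $\ind-5$ and finishes the proof.

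The claim is a case of the ghost censorship of Doan--Walpuski \cite{DW} and Ekholm--Shende \cite{ES}; here is a direct argument. If $du(z)\ne0$, then $(\pi,u)$ embeds a small disc about $z$ in $Z\times\hat M$. The corresponding pieces of the approximating smooth curves converge to this disc with multiplicity one. By (B1) they are pseudoholomorphic for a fixed structure, so they have bounded mean curvature in a Hermitian metric.

Allard's theorem \cite[Section 24]{Si} says that an integral varifold with bounded mean curvature, and with area ratio close enough to one in a small ball, is a graph of multiplicity one in a proportionally smaller ball. The preimages of these graphs in the approximating curves are therefore discs. But they contain subsurfaces of genus $g_1>0$, which is a contradiction.
\end{proof}

\end{document}
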